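\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\nc}{\newcommand}
\nc{\DS}{\operatorname{DS}} \nc{\zero}{\operatorname{zero}}
\nc{\atyp}{\operatorname{atyp}} \nc{\rank}{\operatorname{rank}}
\nc{\tr}{\operatorname{tr}} \nc{\ch}{\operatorname{ch}}
\nc{\Hom}{\operatorname{Hom}} \nc{\Ext}{\operatorname{Ext}}
\nc{\rad}{\operatorname{rad}} \nc{\soc}{\operatorname{soc}}
\nc{\hk}{\operatorname{hk}} \nc{\Gr}{\operatorname{Gr}} \nc{\St}{\operatorname{St}}
\nc{\fg}{\mathfrak g} \nc{\fq}{\mathfrak q} \nc{\fh}{\mathfrak h}
\nc{\ft}{\mathfrak t} \nc{\fn}{\mathfrak n} \nc{\fgl}{\mathfrak{gl}}
\nc{\C}{\mathbb C} \nc{\N}{\mathbb N} \nc{\Z}{\mathbb Z}
\nc{\cC}{\mathcal C} \nc{\cF}{\mathcal F} \nc{\cH}{\mathcal H}
\nc{\cO}{\mathcal O} \nc{\cP}{\mathcal P}
\nc{\la}{\lambda} \nc{\veps}{\varepsilon} \nc{\uC}{\underline{\C}}
\nc{\gss}{\fg_{\bar 1}^{ss}}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
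\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\begin{document}
\title[$\DS$-functors of arbitrary rank for $\fq_n$]
{Duflo--Serganova functors of arbitrary rank for the queer Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\DS_x(L)$ is semisimple for every simple finite-dimensional
$\fq_n$-module $L$ and every odd $x$ with $[x,x]$ semisimple. We compute
$\DS_x(L)$ for all $L$ when $x^2=0$, in any rank, and for all $x$ when the
highest weight has no zero coordinate. The multiplicities are given by a hook
formula for integral weights and by Kazhdan--Lusztig polynomials of
Grassmannians for half-integral weights. We also show that $\DS_x(L)\neq0$ for
some $x$ whose rank is the atypicality of $L$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\fg$ be a finite-dimensional complex Lie superalgebra, and let $\gss$ be
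the set of odd $x$ for which $x^2=\frac12[x,x]$ is ad-semisimple. The
cohomology of $x$ on the kernel of $x^2$ is a tensor functor $\DS_x$ from
$\fg$-modules to modules over $\fg_x=\DS_x(\fg)$. For $x^2=0$ it is the functor
of Duflo and Serganova \cite{DS}. If $\fg=\fq_n$, then $x$ has a rank
$s\in\frac12\N$ and $\fg_x\cong\fq_{n-2s}$. We study the multiplicities
\[ m_x(\la;\nu)=[\DS_xL(\la):L(\nu)] \]
and the module structure of $\DS_xL(\la)$, with no restriction on $s$.

\subsection{Previous results}
For $\fgl(m|n)$ and $\mathfrak{osp}(m|2n)$, the image of a simple module under
a functor of rank $s$ is semisimple, and it can be computed by applying a
functor of rank one $s$ times \cite{HW,GH}. It is nonzero if $s$ is at most the
atypicality \cite{Se}.

The case of $\fq_n$ was taken up by Gorelik and Sherman \cite{GS}. By their main
theorem, $m_x(\la;\nu)\ne0$ forces the arc diagram of $\nu$ to be part of that
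of $\la$ (we write $\nu\subset\la$), and the indecomposable summands of
$\DS_xL(\la)$ are isotypical. They found the multiplicities for $\rank x\le1$
and for one special element of each higher rank. They proved semisimplicity
when $\la$ has no zero coordinate, and when $x^2=0$ and $\rank x=1$. They left
the following questions, which to our knowledge have remained open.
\begin{itemize}
\item[(Q1)] Is $\DS_xL(\la)$ always semisimple?
\item[(Q2)] What are the multiplicities in higher rank? If $x^2=0$, are they
obtained by iterating the functor of rank one?
\item[(Q3)] Is $\DS_xL(\la)\neq0$ for some $x$ of rank $\atyp\la$?
\end{itemize}

\subsection{Symmetric elements and shrinking}
Call $x$ \emph{symmetric} if it is $GL_n$-conjugate to $-x$. Every $x$ with
$x^2=0$ is symmetric. For $\nu\subset\la$, let $\la/\nu$ be the weight of
$\fq_{2s}$ obtained by shrinking the arcs of $\nu$ (see \ref{arcs}). We attach
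to such a weight $\mu$ a hook number $\hk(\mu)$ if it is integral and a
Kazhdan--Lusztig polynomial $P_\mu$ if it is half-integral. Both are read off
the arc diagram (see \ref{numbers}). Our main result is the following.

\begin{thm}\label{main}
Let $\fg=\fq_n$, let $x\in\gss$ have rank $s$, and let $\la$ be a dominant
weight.
\begin{enumerate}
\item[(i)] The module $\DS_xL(\la)$ is semisimple.
\item[(ii)] Let $\nu\subset\la$ be a weight of $\fq_{n-2s}$, and let $k$ be the
number of full arcs of $\la/\nu$. Then
\[
m_x(\la;\nu)=\begin{cases}
2^k\hk(\la/\nu)&\text{if $\la$ is integral and $x$ is symmetric},\\
2^sP_{\la/\nu}(1)&\text{if $\la$ is half-integral and $x^2=0$},\\
0&\text{if $\zero(\la)=\zero(\nu)$ and $x$ is not symmetric}.
\end{cases}
\]
\item[(iii)] For every weight $\nu\subset\la$ of $\fq_{n-2s}$ there is
$y\in\gss$ of rank $s$ with $m_y(\la;\nu)\neq0$.
\end{enumerate}
\end{thm}

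Here $\zero(\la)$ is the number of zero coordinates. For half-integral $\la$
and $x^2\ne0$ one has $\DS_xL(\la)=0$ by \cite{GS}. So the theorem gives all
multiplicities when $x$ is symmetric, and also when $\zero(\la)=0$.

\subsection{The three questions}
Part (i) answers (Q1). Part (ii) answers (Q2) for $x^2=0$: iteration gives the
right module for integral weights, but fails for half-integral weights, already
for $\fq_4$. Part (iii) shows that the necessary condition $\nu\subset\la$ of
\cite{GS} is sharp. It also answers (Q3), which is the form of the
Kac--Wakimoto conjecture proposed in \cite{GS}.

\subsection{Methods}
We use the reduction of \cite{GS} to the case $n=2s$. Semisimplicity comes from
the odd Casimir operator, which commutes with $\DS_x$ and detects
self-extensions. For integral weights and symmetric $x$, a spectral sequence
degenerates for parity reasons, as in \cite{HW}.

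For half-integral weights we pass to perverse sheaves on a Grassmannian by a
theorem of Brundan and Davidson \cite{BD}, and we identify $\DS_x$ with the
cohomology of the frame bundle. The ensuing dimension count is modelled on the
equivariant formality result of Webster and Williamson \cite{WW}.

The remaining statements use three tools: the three-step filtration of a
translated simple module, familiar from \cite{HW}; an elementary case of the
localization principle of Serganova and Sherman \cite{SS}; and a deformation of
$x$ inside the Cartan subalgebra.

\subsection{Outlook}
We do not give a multiplicity formula when $\zero(\la)>\zero(\nu)$ and $x$ is
not symmetric, although (i) and (iii) hold there too. In that case the answer
depends on the eigenvalues $c_i$ of $x$ in a finer way. For instance, if all
$c_i\ne0$, then $\DS_x(\mathfrak{psq}_n)\ne0$ exactly when $\sum c_i^{-1}=0$
\cite[3.2]{GS}.

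\subsection{Index of notation}
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$e_{ij},f_{ij},H_i,V,C_\la$&\ref{notation}&$\Omega$&\ref{casimir}\\
$\nu\subset\la,\ \la/\nu$&\ref{arcs}&$\hk(\mu),P_\mu,\widetilde X_\mu$&\ref{numbers}\\
$x_p,\ x_0,\ h,\ \DS^{it}$&\ref{iter}&$\cP_k$&\ref{Pk}\\
$E(\la)$&\ref{transl}&$\cH(M)$&\ref{cH}
\end{tabular}
\end{center}

\section{Preliminaries}
Unless we say otherwise, modules are finite-dimensional and semisimple over
$\fg_{\bar0}$. Simple modules are labelled up to the parity change $\Pi$, and
multiplicities ignore parity. References to \cite{GS} follow the arXiv version
of April 2022.

\subsection{The algebra $\fq_n$}\label{notation}
It consists of the matrices
$T_{A,B}=\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$. Put
$e_{ij}=T_{E_{ij},0}$, $f_{ij}=T_{0,E_{ij}}$, $h_i=e_{ii}$ and $H_i=f_{ii}$. The
$h_i$ span $\ft$, the $h_i,H_i$ span $\fh$, and the $e_{ij},f_{ij}$ with $i<j$
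span $\fn$. The standard module $V$ has an odd automorphism $\sigma$.

The space $L(\la)_\la$ is the simple $\fh$-module $C_\la$ of weight $\la$, and
$H_i$ acts on it by zero if $\la_i=0$. If $\la$ has an even number of nonzero
coordinates, then $L(\la)\not\cong\Pi L(\la)$.

The element $x=T_{0,B}$ lies in $\gss$ when $B^2$ is semisimple. The Jordan
decomposition of $B$ gives $x=x_{ss}+x_{nil}$, and
$s=\rank x=\rank B_{nil}+\frac12\rank B_{ss}$. After conjugation, $x$ lies in the
subalgebra $\fq(J)\cong\fq_{2s}$ on a set $J$ of $2s$ indices, and $\fg_x$ is the
subalgebra on the other indices. If $n=2s$, then $\DS_xV=0$. A short exact
sequence gives a long exact sequence for $\DS_x$, so if $\DS_x$ kills two of
its terms, it kills the third.

\subsection{Arc diagrams}\label{arcs}
For $x\ne0$ the functor $\DS_x$ kills typical modules, so we assume that $\la$
is integral or half-integral. Its diagram has $\zero(\la)$ symbols $\wedge$ at
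$0$. At a position $a>0$ it has $>$, $<$, $\times$ or $\circ$ according as only
$a$, only $-a$, both or neither are coordinates of $\la$. The symbols $>,<$ form
the \emph{core}, which determines the central character. The atypicality
$\atyp\la$ is the number of symbols $\times$ plus $\frac12\zero(\la)$.

Going from right to left, join each $\times$ to the nearest unused $\circ$ on
its right; these are the \emph{full arcs}. Then join the symbols $\wedge$ to the
leftmost unused symbols $\circ$; these are the \emph{half arcs}. A positive
position carrying an unused $\circ$ is \emph{free}. An arc is \emph{maximal} if
it lies under no other arc.

We write $\nu\subset\la$ if the cores agree and each arc of $\nu$ is an arc of
$\la$. In that case, delete from the diagram of $\la$ the core positions, the
positive endpoints of the arcs of $\nu$, and $\zero(\nu)$ symbols $\wedge$. The
resulting core-free weight is $\la/\nu$.

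\subsection{Results of Gorelik and Sherman}\label{GSfacts}
We use the following facts from \cite{GS}.
\begin{itemize}
\item[(G1)] If $m_x(\la;\nu)\neq0$, then $\nu\subset\la$. If $\nu\subset\la$,
then $m_x(\la;\nu)=\dim\DS_xL(\la/\nu)$, with $x$ viewed in $\fq_{2s}$ (5.11).
\item[(G2)] $\DS_xL(\la)$ is a direct sum of modules each of which has only one
composition factor up to parity (5.4).
\item[(G3)] $\DS_{f_{12}}L(\la)$ is semisimple. Each maximal full arc contributes
two copies of the simple module with this arc removed. On them
$\frac12(h_1-h_2)$ acts by $\pm(\ell+1)$ for integral $\la$ and by
$\pm(\ell+\frac12)$ for half-integral $\la$, where $\ell$ is the number of free
positions to the left of the arc. If $\zero(\la)\geq2$, there is one more
summand, with two zeros removed and eigenvalue $0$ (5.2, 5.3, 5.5.2, 5.6).
\item[(G4)] Let $\la$ be integral with $\zero(\la)=0$, and let $u\ne0$. Then
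$\DS_{H_1+uH_2}L(\la)$ is zero for $u\ne-1$, and has the composition factors
listed in (G3) for $u=-1$ (5.2).
\item[(G5)] If $\zero(\la)>0$, then $\DS_{H_1}L(\la)=L(\la')$, where $\la'$ is
$\la$ with one zero removed (5.1).
\item[(G6)] $\dim\DS_xM\le\dim\DS_{x_{ss}}\DS_{x_{nil}}M$ (3.1.1).
\end{itemize}

\subsection{Iteration}\label{iter}
In $\fq_{2s}$ with $s\in\N$ put
\[ x_p=f_{2p-1,2p},\qquad x_0=\sum_{p=1}^sx_p,\qquad
h=\tfrac12\sum_{p=1}^s(h_{2p-1}-h_{2p}). \]
Then $[h,x_p]=x_p$. Write $\DS^{it}=\DS_{x_s}\circ\dots\circ\DS_{x_1}$. Both
$\DS_{x_0}M$ and $\DS^{it}M$ are graded by $h$; they are compared in
Lemma~\ref{poincare}.

\subsection{Translation functors}\label{transl}
A translation functor is tensoring with $V$ or $V^*$, followed by projection to
a given core. It is exact, it commutes with $\DS_x$, and it is biadjoint to the
translation functor in the opposite direction. We need three cases; see
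\cite{Br} and \cite[6.1, 6.3]{GS}.
\begin{itemize}
\item[(T1)] If $a$ is a core position and $a+1$ is not, some translation functor
sends each $L(\la)$ to $L(\la')\oplus\Pi L(\la')$, where $\la'$ has the symbols
at $a,a+1$ interchanged.
\item[(T2)] The functor which creates $><$ at non-core positions $a,a+1$ (using
$V^*$) sends $L(\ldots{\times}{\circ}\ldots)$ to
$L(\ldots{>}{<}\ldots)\oplus\Pi L(\ldots{>}{<}\ldots)$ and kills the other
simple modules.
\item[(T3)] The functor which creates $>$ at position $1$ (using $V$) does not
kill $L(\wedge^r{\circ}\ldots)$ for $r\geq1$.
\end{itemize}
The Euler characteristics $E(\la)$ with a given core form a basis of the
Grothendieck group of the modules with that core \cite{Br,CK}. Their characters
are multiples of Schur's $P$-functions; if $\zero(\la)=0$, then
\[ \ch E(\la)=2^{\lceil n/2\rceil}\sum_{w\in S_n}w(e^\la D),\qquad
D=\prod_{\alpha>0}\frac{1+e^{-\alpha}}{1-e^{-\alpha}}. \]
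If $F$ is the adjoint of the functor in (T2), the Pieri rule gives
\begin{equation}\label{pieri}
[FE(\ldots{>}{<}\ldots)]=2[E(\ldots{\times}{\circ}\ldots)]+2[E(\ldots{\circ}{\times}\ldots)].
\end{equation}

\subsection{The odd Casimir operator}\label{casimir}
The tensor $\Omega=\sum_{i,j}(e_{ij}\otimes f_{ji}-f_{ij}\otimes e_{ji})$ is
$\fg$-invariant; compare \cite{HKS,BD}. It acts on $M\otimes V$ by an odd
endomorphism which is natural in $M$ and anticommutes with $1\otimes\sigma$.

\begin{lem}\label{omega}
\begin{enumerate}
\item[(i)] On $\DS_x(M\otimes V)=\DS_xM\otimes\DS_xV$, the operator induced by
$\Omega$ is the operator $\Omega$ of $\fg_x$.
\item[(ii)] Let $M^{(i)}\subset L(\la)\otimes V$ be generated by the spaces
$C_\la\otimes V_{\veps_j}$ with $j\le i$. These submodules form an
$\Omega$-stable filtration of $L(\la)\otimes V$. The quotient
$M^{(i)}/M^{(i-1)}$ has the generalized central character of $\la+\veps_i$, and
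is zero unless $\la+\veps_i$ is dominant. On this quotient
$\Omega^2=\la_i(\la_i+1)$, and $\Omega=0$ if $\la_i=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $V=V'\oplus V''$, with $V'$ on the indices in $J$ and $V''=\DS_xV$. Then
$\DS_x(M\otimes V')=0$, and the component of $\Omega$ from $M\otimes V''$ to
itself consists of the terms with $i,j\notin J$. This proves (i).

The quotient $M^{(i)}/M^{(i-1)}$ is generated by the image of
$C_\la\otimes V_{\veps_i}$, which is killed by $\fn$. On this space only the
terms $e_{ij}\otimes f_{ji}-f_{ij}\otimes e_{ji}$ with $j\le i$ act. For $j<i$,
the operators $1\otimes f_{ji}$ and $1\otimes e_{ji}$ map it into $M^{(i-1)}$.
Applying $e_{ij}$ and $f_{ij}$ respectively, we get
\[ e_{ij}\otimes f_{ji}\equiv-1\otimes H_i\equiv f_{ij}\otimes e_{ji}
\pmod{M^{(i-1)}}. \]
Thus $\Omega\equiv\la_i(1\otimes H_i)-H_i\otimes1$ on $C_\la\otimes V_{\veps_i}$,
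and (ii) follows.
\end{proof}

\section{Main results}
Theorem~\ref{main}(i) is proved in Section~\ref{secss}. By (G1), parts (ii) and
(iii) reduce to the four theorems below. In them $\mu$ is a core-free dominant
weight of $\fq_{2s}$ with $k$ symbols $\times$, and $x$ has rank $s$.

\subsection{Two numbers}\label{numbers}
Let $\mu$ be integral and $s\in\N$. Its half arcs end at positions
$b_1<\dots<b_{2r}$, where $r=s-k$. Put
\[ \hk(\mu)=s!\prod_{\text{full arcs }(a,b)}\frac{2}{b-a+1}\
\prod_{j=1}^r\frac{2}{b_{2j}}. \]

Let $\mu$ be half-integral, so that $k=s$. Renumber the positions
$\frac12,\frac32,\dots$ as $1,2,\dots$, and let $a_1<\dots<a_s$ be those of the
symbols $\times$. For $N\geq a_s$ consider the Schubert variety
\[ X_\mu=\{U\in\Gr(s,N):\ \dim(U\cap\C^{a_i})\geq i\text{ for all }i\} \]
of dimension $d(\mu)=\sum(a_i-i)$. Let $\widetilde X_\mu$ be the variety of
injective maps $\C^s\to\C^N$ whose image is a point of $X_\mu$. Let $P_\mu$ be
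the Kazhdan--Lusztig polynomial of $X_\mu$ at the point $e=\C^s$.

By the rule of Lascoux and Sch\"utzenberger \cite{LS}, in the form of
\cite[\S5]{BS2}, $P_\mu(1)$ counts the labellings of the arcs of $\mu$ by
non-negative integers such that
\begin{itemize}
\item the label of an arc is at most the label of any arc under it;
\item an arc of the form $(a_i,a_i+1)$ has label at most $\min(a_i,s)-i$.
\end{itemize}

\begin{thm}\label{thmint}
If $\mu$ is integral and $x$ is symmetric, then
$\dim\DS_xL(\mu)=\dim\DS^{it}L(\mu)=2^k\hk(\mu)$.
\end{thm}

\begin{thm}\label{thmhalf}
If $\mu$ is half-integral, then $\DS_{x_0}L(\mu)\cong IH^*(\widetilde X_\mu)$,
with $IH^j$ corresponding to the eigenvalue $j-d(\mu)-s^2/2$ of $h$. This space
has dimension $2^sP_\mu(1)$.
\end{thm}

\begin{thm}\label{thmzero}
If $\mu$ is integral, $\zero(\mu)=0$ and $x$ is not symmetric, then
$\DS_xL(\mu)=0$.
\end{thm}

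\begin{thm}\label{thmKW}
If $\mu$ is integral, then $\DS_xL(\mu)\neq0$ for some $x=\sum_{i=1}^{2s}c_iH_i$
with all $c_i\neq0$.
\end{thm}

For half-integral weights, Theorem~\ref{main}(iii) follows from $P_\mu(1)\geq1$.

\begin{cor}
If $\la$ is integral and $x$ is symmetric of rank $s$, then $\DS_xL(\la)$ is
isomorphic to the result of applying $s$ square-zero functors of rank one to
$L(\la)$.
\end{cor}
\begin{proof}
Both modules are semisimple. By (G3), the multiplicity of $L(\nu)$ in the
iterate is zero unless $\nu\subset\la$, and is then $\dim\DS^{it}L(\la/\nu)$. So
the multiplicities agree. In the Grothendieck group modulo $[\Pi M]=-[M]$, both
modules have the class of the restriction of $L(\la)$ \cite[Appendix]{GS}. So
the parities agree as well.
\end{proof}

\begin{cor}
For every dominant $\la$ there is $x\in\gss$ of rank $\atyp\la$ with
$\DS_xL(\la)\neq0$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{main}(iii) to the weight $\nu$ whose diagram is the core of
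$\la$.
\end{proof}

\subsection{Examples}
(1) The weight $\la=(4,1,0,0,-1,-4)$ has full arcs $(1,2)$, $(4,5)$ and half
arcs ending at $3$, $6$. For symmetric $x$ of rank $3$ we get
$\dim\DS_xL(\la)=4\cdot3!/3=8$. For $\nu=(1,-1)$ we have $\la/\nu=(2,0,0,-2)$, so
$m_x(\la;\nu)=2$ for symmetric $x$ of rank $2$.

(2) The weight $\mu=(\frac52,\frac12,-\frac12,-\frac52)$ has diagram
${\times}{\circ}{\times}$. Here $X_\mu=\mathbb P^1$, and $\DS_{x_0}L(\mu)$ has
dimension $4$, with $h$-eigenvalues $-3,0,0,3$. By (G3), $\DS^{it}L(\mu)$ has
dimension $8$. So iteration fails.

\section{Proof of Theorem~\ref{main}(i)}\label{secss}
Let $W=\C[\theta]/(\theta^2)$ with $\theta$ odd, and let $T_{A,B}$ act on $W$ by
$\tr(B)\theta$. The next lemma is a version of \cite[Theorem 3.1]{GrS}.

\begin{lem}\label{selfext}
Let $M$ have two composition factors, both equal to $L(\nu)$ up to parity. Then
$M$ is non-split if and only if $\zero(\nu)>0$ and $M\cong L(\nu)\otimes W$ up to
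parity.
\end{lem}
\begin{proof}
Let $Z=\{i:\nu_i=0\}$. For $i<j$ in $Z$, the space $M_\nu$ is killed by $\fn$
and by $h_i-h_j$. Hence it is killed by $e_{ji}$ and by
$[e_{ji},f_{ij}]=H_j-H_i$. So all $H_i$ with $i\in Z$ act on $M_\nu$ by one
operator $\theta$, with $\theta^2=0$; put $\theta=0$ if $Z$ is empty. The other
$H_i$ generate a simple Clifford superalgebra $Cl$.

If $\theta=0$, then $M_\nu$ is semisimple over $\fh$. Otherwise $M_\nu$ is an
indecomposable projective module over $Cl\otimes\C[\theta]/(\theta^2)$, so it is
$C_\nu\otimes W$ up to parity. Finally, $M_\nu$ determines $M$: the module $M$
is the quotient of $\operatorname{Ind}_{\fh+\fn}^{\fg}M_\nu$ by the largest
submodule with zero $\nu$-weight space.
\end{proof}

\subsection{Reduction to an empty first position}
Call $(\la,\nu)$ \emph{bad} if the $\nu$-isotypical summand of $\DS_xL(\la)$ is
not semisimple. By (G2) it suffices to show that there are no bad pairs. If
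$(\la,\nu)$ is bad, then $\nu\subset\la$, $\zero(\nu)>0$, and $L(\nu)\otimes W$
is a subquotient of $\DS_xL(\la)$ up to parity.

All composition factors of $W$ are trivial, so $F(M\otimes W)\cong F(M)\otimes W$
for every translation functor $F$. Suppose that $F$ sends $L(\la)$ to
$L(\la')\oplus\Pi L(\la')$ and $L(\nu)$ to $L(\nu')\oplus\Pi L(\nu')$, with
$\zero(\nu')=\zero(\nu)$. Since $F$ is exact and commutes with $\DS_x$,
Lemma~\ref{selfext} shows that $(\la',\nu')$ is bad.

Let $b$ be the first positive position where $\nu$ has $\circ$, and suppose that
$b>1$. If $b-1$ is a core position, (T1) lowers $b$. Otherwise $(b-1,b)$ is an
arc of $\nu$, hence of $\la$, and (T2) lowers the number of symbols $\times$ in
$\nu$. By induction we may assume that $b=1$. Then $(0,1)$ is a half arc of
$\nu$ and of $\la$.

\subsection{End of the proof}
Let $F$ be the functor in (T3). The weight $\la+\veps_i$ has the target core
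only if $\la_i\in\{0,-1\}$, and $-1$ is not a coordinate of $\la$. Among the
indices with $\la_i=0$, only the first gives a dominant weight. So $FL(\la)$ is
a single quotient of the filtration in Lemma~\ref{omega}(ii), and $\Omega=0$ on
it. For the same reason $\Omega=0$ on $FL(\nu)$.

By Lemma~\ref{omega}(i), $\Omega=0$ on $F\DS_xL(\la)$. By naturality it vanishes
on $F(L(\nu)\otimes W)=FL(\nu)\otimes W$. However, $\Omega$ acts on $W\otimes V$
as $-\theta\otimes1$, so it acts on $FL(\nu)\otimes W$ as $-1\otimes\theta$. This
operator is nonzero by (T3), a contradiction. \qed

\section{Proof of Theorem~\ref{thmint}}
Put $L=L(\mu)$. A symmetric element has integral rank, so $\zero(\mu)$ is even.

\subsection{The iterated functor}
By (G3), $\dim\DS^{it}L$ is $2^k$ times the number of ways to remove all arcs in
$s$ steps, where a step removes a maximal full arc or the two outermost half
arcs. Group the half arcs into consecutive pairs. The full arcs and these pairs
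are the vertices of a forest, and we are counting its linear extensions. The
subtree of a full arc $(a,b)$ has $(b-a+1)/2$ vertices, and that of the $j$-th
pair has $b_{2j}/2$. The hook formula for forests gives
$\dim\DS^{it}L=2^k\hk(\mu)$.

Suppose that at some step we remove a maximal full arc starting at $a$. Every
other arc that starts before $a$ also ends before $a$, and the number of half
arcs is even. Hence an even number of the positions $1,\dots,a-1$ are not free,
and the eigenvalues $\pm(\ell+1)$ in (G3) are congruent to $a$ modulo $2$.
Therefore $g=\exp(\pi ih)$ acts on $\DS^{it}L$ by the scalar $(-1)^{\sum a}$,
where the sum is over the positions of the symbols $\times$.

\subsection{Comparison with $\DS_x$}
Put $y_p=f_{2p,2p-1}$. After conjugation, $x=x_0+\sum u_py_p$ with $u_p\in\C$.
Let $\ft'$ be spanned by the elements $[x,y_p]=h_{2p-1}+h_{2p}$. It contains
$x^2$ and commutes with all $x_p$ and $y_p$. The $y_p$ contract the nonzero
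$\ft'$-weight spaces of $L^{x^2}$, so $\DS_xL=H(L^{\ft'},x)$.

The same holds for $x(t)=x_0+t\sum u_py_p$, which for $t\neq0$ is conjugate to a
multiple of $x$. Semicontinuity and Lemma~\ref{poincare} give
\[ \dim\DS_xL\le\dim\DS_{x_0}L\le\dim\DS^{it}L. \]
The involution $g$ anticommutes with $x$ and with $x_0$, so its trace does not
change on passing to cohomology. Using Lemma~\ref{poincare} once more,
\[ \tr(g|\DS_xL)=\tr(g|L^{\ft'})=\tr(g|\DS_{x_0}L)=\tr(g|\DS^{it}L)
=\pm\dim\DS^{it}L. \]
Hence $\dim\DS_xL\geq\dim\DS^{it}L$. \qed

\section{Proof of Theorem~\ref{thmhalf}}
In this section $\fg=\fq_{2s}$ and positions are numbered as in \ref{numbers}.
Fix $N\geq a_s$ with $2(N-s)>s^2$, and write $\Gr=\Gr(s,N)$. Let
$\mathsf B\subset GL_N$ be the upper triangular subgroup, and let
$\mathsf P_a\supset\mathsf B$ be the minimal parabolic subgroup of the
transposition $(a,a+1)$.

\subsection{Perverse sheaves}
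By \cite[\S5]{BD}, the modules with half-integral weights split as
$\cF\oplus\Pi\cF$, where $\cF$ is a highest weight category. Its core-free block
$\cC$ is equivalent to the category of finite-dimensional modules over the arc
algebra $K_s^{+\infty}$, with simple modules matched by their diagrams. The
standard object $\Delta(\la)$ is the largest finite-dimensional quotient of the
Verma module $M(\la)$. Its character is that of $E(\la)$, since the
decomposition numbers agree \cite{CK}.

Let $\cC_N\subset\cC$ be the Serre subcategory generated by the $L(\la)$ with no
$\times$ beyond position $N$. The corresponding quotient of $K_s^{+\infty}$ is
the arc algebra $K_s^{N-s}$ \cite[\S4]{BS1}. So, by \cite{St,BS3}, $\cC_N$ is the
category of perverse sheaves on $\Gr$ constructible along the Schubert cells
$j_\la:X_\la^\circ\to\Gr$. Under this equivalence $L(\la)$ is the intersection
complex $IC_\la$ of $X_\la$, and $\Delta(\la)=j_{\la!}\uC[d(\la)]$. Moreover,
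$D^b(\cC_N)$ is the derived category of complexes constructible along these
cells \cite[3.3.2]{BGS}. Write $\Delta_0$ for the skyscraper sheaf at $e$.

\begin{lem}\label{ext}
Let $\la'$ be obtained from $\la$ by moving a $\times$ from $a$ to an empty
position $a+1\le N$. There is an exact sequence
$0\to\Delta(\la')\to R\to\Delta(\la)\to0$ with $H^*(\Gr,R)=0$ and
$\DS_{x_0}R=0$.
\end{lem}
\begin{proof}
The union $X_\la^\circ\cup X_{\la'}^\circ$ is
$\mathsf P_a\times^{\mathsf B}X_\la^\circ$. It is a bundle of affine spaces over
$\mathbb P^1$, with $X_\la^\circ$ as one fibre. Extension by zero and pull-back
along this bundle are fully faithful, so we can compute on $\mathbb P^1$. There
the $\Ext^1$ between the two standard objects is one-dimensional, and the
non-split extension is the injective hull of the skyscraper sheaf, which has no
hypercohomology. Hence $\dim\Ext^1(\Delta(\la),\Delta(\la'))=1$, and the
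non-split extension $R$ has $H^*(\Gr,R)=0$.

Let $\eta$ be $\la$ with $><$ put at $a,a+1$, and let $F$ be as in
\eqref{pieri}. Then $FM(\eta)$ is an extension of $M(\la)\oplus\Pi M(\la)$ by
$M(\la')\oplus\Pi M(\la')$. Taking the largest finite-dimensional quotient is
right exact and commutes with $F$. By \eqref{pieri} the resulting sequence is
also exact on the left. So the component $R'$ of $F\Delta(\eta)$ in $\cC$ is an
extension of $\Delta(\la)$ by $\Delta(\la')$.

Since $\DS_{x_0}V=0$, we have $\DS_{x_0}R'=0$. If $R'$ is non-split, then
$R'\cong R$. If it splits, then $\DS_{x_0}$ kills $\Delta(\la)$ and
$\Delta(\la')$, and therefore kills $R$.
\end{proof}

\subsection{Two functors}
For $M\in\cC_N$ let $\Phi(M)$ be the complex $(M,x_0)$, with the eigenspace of
$h$ for the eigenvalue $i-s^2/2$ placed in degree $i$. This exact functor
extends to $D^b(\cC_N)$ by taking total complexes.

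The constant sheaf is $\uC=L({\circ}^{N-s}{\times}^s)[-s(N-s)]$. By (G3), the
eigenvalues of $h$ on $\DS^{it}L({\circ}^{N-s}{\times}^s)$ are the $2^s$ sums
$\sum_{i=1}^s\pm(N-s+i-\frac12)$. The smallest occurs once, and the next is
larger by $2(N-s)+1$. Lemma~\ref{poincare} gives
\begin{equation}\label{gap}
H^0\Phi(\uC)=\C,\qquad H^i\Phi(\uC)=0\quad\text{for } i\le2(N-s),\ i\neq0.
\end{equation}
The same computation for $\Delta_0=L({\times}^s)$ shows that $H^*\Phi(\Delta_0)$
lies in degrees $0,\dots,s^2$.

Let $\pi:\St\to\Gr$ be the $GL_s$-bundle of injective maps $\C^s\to\C^N$, and put
$K=\pi_!\pi^!\uC$. As $\pi$ is smooth,
\[ \Psi(M):=R\Hom(K,M)=R\Gamma(\St,\pi^*M). \]
The cohomology sheaves of $K$ are constant, with fibre $H_i(GL_s)$ in degree
$-i$ for $0\le i\le s^2$. In particular $\Psi$ kills the modules $R$ of
Lemma~\ref{ext}. The Stiefel variety $\St$ is $2(N-s)$-connected, so \eqref{gap}
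also holds for $\Psi$. Finally, $H^*\Psi(\Delta_0)=H^*(GL_s)$ lies in degrees
$0,\dots,s^2$.

\subsection{The functors agree}
By \eqref{gap} and the choice of $N$, we have $H^1\Phi(\tau_{<0}K)=0$. So a
generator of $H^0\Phi(\uC)$ lifts along $K\to\uC$ to a class in $H^0\Phi(K)$.
Represent $K$ by a bounded complex $P^\bullet$ of projective objects of
$\cC_N$, and this class by a cocycle $\xi\in\Phi(P^\bullet)$. Evaluation at
$\xi$ is a natural chain map
\[ \Psi(M)=\Hom^\bullet(P^\bullet,M)\longrightarrow\Phi(M). \]
Its cone $C(M)$ is a triangulated functor of $M$. For $M=\uC$ the map is an
isomorphism in degrees at most $2(N-s)$. Hence $H^iC(\uC)=0$ for $i\le s^2$.

Lemma~\ref{ext} gives $C(\Delta(\la'))\cong C(\Delta(\la))[-1]$, and therefore
\[ C(j_{\la!}\uC)\cong C(\Delta_0)[-2d(\la)]\quad\text{for all }\la. \]
Suppose that $C(\Delta_0)$ is not acyclic, and let $i_0$ be the lowest degree of
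its cohomology. Then $i_0\le s^2$. The kernel of $\uC\to\Delta_0$ is filtered by
the sheaves $j_{\la!}\uC$ with $d(\la)\geq1$, so its image under $C$ has no
cohomology below degree $i_0+2$. Thus $H^{i_0}C(\uC)\ne0$, a contradiction.

So $C$ kills all standard objects, and hence all of $D^b(\cC_N)$. Taking
$M=IC_\mu$ gives the first assertion of the theorem.

\subsection{The dimension}
For a $\mathsf B$-equivariant complex $\mathcal G$ on $\Gr$ put
\[ \delta(\mathcal G)=\dim H^*(\St,\pi^*\mathcal G),\qquad
\delta'(\mathcal G)=2^s\dim H^*(\mathcal G_e). \]
We must show that $\delta(IC_\la)=\delta'(IC_\la)$ for all $\la$. Recall that
the stalks of $IC_\la$ lie in degrees of one parity.

\subsubsection{A lower bound}
Let the diagonal torus $\mathsf T\subset GL_N$ act on $\St$ by
$\phi\mapsto t\phi(t|_{\C^s})^{-1}$. Then $\pi$ is equivariant, and the fixed
points form a torus $(\C^\times)^s$ inside $\pi^{-1}(e)$. The number
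$\delta(IC_\la)$ is at least the rank of $H^*_{\mathsf T}(\St,\pi^*IC_\la)$ over
$H^*_{\mathsf T}(pt)$. By the localization theorem \cite{GKM}, this is the rank
of $H^*((\C^\times)^s)\otimes H^*_{\mathsf T}((IC_\la)_e)$. By parity that rank
is $\delta'(IC_\la)$. Thus $\delta(IC_\la)\geq\delta'(IC_\la)$.

\subsubsection{Initial cases}
Let $\la={\times}^j{\circ}^m{\times}^m$ with $j+m=s$. Then
$X_\la=\{\C^j\subset U\subset\C^{j+2m}\}\cong\Gr(m,2m)$ is smooth, so
$\delta'(IC_\la)=2^s$. The variety $\widetilde X_\la$ is
$\St(m,2m)\times^{GL_m}GL_s$, where $\St(m,2m)$ is the frame bundle of
$\Gr(m,2m)$. It fibres over $GL_m\backslash GL_s$ with fibre $\St(m,2m)$. These
two spaces have cohomology of dimension $2^{s-m}$ and $2^m$. Hence
$\delta(IC_\la)\le2^s$, and equality holds.

\subsubsection{Induction}
Every diagram arises from an initial one by moves $\la\mapsto\la'$ as in
Lemma~\ref{ext} with $a\neq s$. Assume that $\delta(IC_\la)=\delta'(IC_\la)$.
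Extend $IC_\la$ equivariantly to $\mathsf P_a\times^{\mathsf B}\Gr$, and let
$\mathcal G$ be its direct image on $\Gr$. By the decomposition theorem,
$\mathcal G$ is a sum of shifted intersection complexes, and $IC_{\la'}$ is among
them.

The Leray spectral sequence of
$\mathsf P_a\times^{\mathsf B}\St\to\mathbb P^1$ gives
$\delta(\mathcal G)\le2\delta(IC_\la)$. Since $a\neq s$, the group
$\mathsf P_a$ fixes $e$, so the fibre over $e$ is
$\mathsf P_a\times^{\mathsf B}\{e\}=\mathbb P^1$. By parity,
$\delta'(\mathcal G)=2\delta'(IC_\la)$. Thus
$\delta(\mathcal G)\le\delta'(\mathcal G)$. The lower bound then forces equality
for every summand, in particular for $IC_{\la'}$. \qed

\section{Proof of Theorem~\ref{thmzero}}
\subsection{Decomposition numbers}\label{Pk}
Let $\fg=\fq_{2k}$ with $k\geq1$, and let $\cP_k$ be the set of core-free
integral dominant weights without zero coordinates.

For any integral dominant $\kappa$ of $\fq_{2k}$, let $z^\kappa$ be the product
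of variables $z_a$ over the positions $a$ of its symbols $\times$. Suppose that
$\kappa$ has an even number of half arcs, ending at $b_1<b_2<\cdots$. Brundan's
Main Theorem \cite{Br} states that
\begin{equation}\label{brundan}
\sum_\la[E(\la):L(\kappa)]\,z^\la=U_\kappa:=
\prod_{\text{full arcs }(a,b)}(z_a+z_b)\prod_{j\text{ odd}}(1+2z_{b_j}),
\end{equation}
where $\la$ runs over the weights with the core of $\kappa$.

\begin{prop}\label{layers}
Let $\la\in\cP_k$ have an arc $(q,q+1)$ and a free position to the left of $q$.
There is a direct summand $R$ of a module $L(\eta)\otimes V$ such that $\soc R$
and $R/\rad R$ are both isomorphic to $L(\la)$, with the same parity, and
$\rad R/\soc R$ is semisimple. The latter contains $L(\kappa)$ in each of the
following cases:
\begin{enumerate}
\item[(a)] $\kappa$ is obtained from $\la$ by moving the $\times$ from $q$ to
$q+1$;
\item[(b)] $\kappa$ has a maximal arc $(p,q)$, and $\la$ is obtained from
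$\kappa$ by moving the $\times$ from $p$ to $q$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\eta$ be $\la$ with $><$ put at $q,q+1$, and let $F$ be as in
\eqref{pieri}.

\emph{Composition factors.} For $u_0,\dots,u_3$ independent of $z_q,z_{q+1}$
put
\[ \partial(u_0+z_qu_1+z_{q+1}u_2+z_qz_{q+1}u_3)=u_1+u_2. \]
Let $\kappa$ be core-free, possibly with zeros. Inspecting the factors of
$U_\kappa$ that involve $z_q$ or $z_{q+1}$, we find
$\partial U_\kappa=\gamma\,U_{\kappa'}$. Here $\kappa'$ has $><$ at $q,q+1$, and
there are four cases.
\begin{enumerate}
\item If $(q,q+1)$ is an arc of $\kappa$, then $\gamma=2$ and this arc is erased.
\item If half arcs end at both $q$ and $q+1$, then $\gamma=2$ and both are erased.
\item If $q+1$ is free, and $q$ is free or ends a half arc, then $\gamma=0$.
\item Otherwise $\gamma=1$. The arcs with endpoints $q$ and $q+1$ are merged into
one; if one of these positions is free, the full arc at the other is erased.
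\end{enumerate}
By \eqref{pieri} and \eqref{brundan},
$[FE(\eta'):L(\kappa)]=2\gamma[E(\eta'):L(\kappa')]$ for all $\eta'$. The
$E(\eta')$ form a basis, so $[FL(\eta):L(\kappa)]$ is $2\gamma$ if
$\kappa'=\eta$ and zero otherwise.

In case (2), $\kappa'$ has no free position to the left of $q$, so
$\kappa'\ne\eta$. Case (4) preserves the number of zeros. Therefore
\[ [FL(\eta)]=4[L(\la)]+2\sum[L(\kappa)], \]
with a sum over distinct weights $\kappa\in\cP_k\setminus\{\la\}$. The weights in
(a) and (b) fall under case (4) with $\kappa'=\eta$, so they occur.

\emph{Top and socle.} By adjunction and (T2), the top and the socle of
$FL(\eta)$ are both $L(\la)\oplus\Pi L(\la)$. By Lemma~\ref{omega}(ii), the only
eigenvalue of $\Omega^2$ on $FL(\eta)$ is $q(q+1)\neq0$. So the even
endomorphism $\Omega\circ(1\otimes\sigma)$ has two opposite eigenvalues, and
$1\otimes\sigma$ interchanges its generalized eigenspaces. Thus
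$FL(\eta)=R\oplus\Pi R$. The module $R$ has simple top and simple socle, each
equal to $L(\la)$ up to parity, and $M=\rad R/\soc R$ is nonzero and
multiplicity-free.

\emph{Duality.} Let $\#$ be the dual twisted by the automorphism
$T_{A,B}\mapsto T_{-A^t,iB^t}$; compare \cite{Fr}. It preserves characters and
tensor products. For $\kappa\in\cP_k$, the supertrace of $H_1\cdots H_{2k}$ on
$C_\kappa$ is nonzero. It changes sign under $\Pi$, and $\#$ multiplies it by a
sign depending only on $k$. So $L(\kappa)^\#\cong\Pi^\epsilon L(\kappa)$ with
$\epsilon$ independent of $\kappa$.

Since $FL(\eta)$ is self-dual and $R$ is indecomposable, $R^\#\cong\Pi^jR$ for
some $j$. Then $M^\#\cong\Pi^jM$, which forces $j\equiv\epsilon$ modulo $2$
because $M$ is multiplicity-free. Comparing the tops of $R^\#$ and
$\Pi^\epsilon R$ gives $\soc R\cong R/\rad R$. Finally, by duality every simple
submodule of $M$ is also a quotient of $M$. As it has multiplicity one, it
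splits off. Hence $M$ is semisimple.
\end{proof}

Write $\la\to\kappa$ in cases (a) and (b). Say that $\kappa$ is \emph{reachable}
from $\la$ if a chain of arrows leads from $\la$ to $\kappa$.

\begin{lem}\label{reach}
Every $\kappa\in\cP_k$ is reachable from weights whose symbols $\times$ are
arbitrarily far from each other and from $0$. It is also reachable from the
weight with symbols $\times$ at $2,\dots,k+1$.
\end{lem}
\begin{proof}
Let $(p,q)$ be a maximal arc of $\kappa$ with $q+1$ empty. Moving the $\times$
from $p$ to $q$ gives a weight $\la$ in which $p$ is free, so $\la\to\kappa$ by
(b). The new arc $(q,q+1)$ is maximal, so we can repeat the move and carry this
$\times$ far to the right. Do this for the rightmost maximal arc, then for the
rightmost maximal arc of the remaining symbols, and so on. This proves the
first claim. Moves of type (a) lead from $2,\dots,k+1$ to every weight in which
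position $1$ is free, and the second claim follows.
\end{proof}

\begin{lem}\label{generic}
Let $x=\sum_{i=1}^{2k}c_iH_i$, with all $c_i\neq0$, be non-symmetric. If the
symbols $\times$ of $\la\in\cP_k$ are far enough from each other and from $0$,
then $\DS_xL(\la)=0$.
\end{lem}
\begin{proof}
Write $\la=(a_1,\dots,a_k,-a_k,\dots,-a_1)$. Let $G=Q(2k)$, and let $P$ be the
block lower triangular subgroup with Levi factor $Q(2)^k$. Let $\mathcal M$ be
the homogeneous bundle on $G/P$ with fibre
$M=\boxtimes_iL_{\fq_2}(a_i,-a_i)$. By \eqref{brundan}, the $i$-th factor is a
sum of two simple $\fgl_2$-modules of highest weight $(a_i,-a_i)$.

As a sheaf on $G_0/P_0$, the bundle $\mathcal M$ is filtered by irreducible
homogeneous bundles. Their highest weights lie within a distance, bounded in
terms of $k$, of $(a_1,-a_1,\dots,a_k,-a_k)$. By Bott's theorem $\mathcal M$ has
only one nonzero cohomology group $I(\la)$. Computing the Euler characteristic
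and using the anti-invariance of $D$, we get
\[ \ch I(\la)=2^k\sum_{w\in S_{2k}}
w\Big(e^\la D\prod_{i=1}^k(1+e^{-\beta_i})^{-1}\Big),
\qquad\beta_i=\veps_i-\veps_{2k+1-i}. \]
This is Penkov's generic character formula \cite{Pe}, and $I(\la)\cong L(\la)$.
Indeed, $I(\la)$ has highest weight $\la$, so it has $L(\la)$ as a constituent.
On the other hand, if $\beta$ runs over the sums of subsets of $\{\beta_i\}$,
then by \eqref{brundan}
\[ \sum_\beta\ch I(\la-\beta)=\ch E(\la)=\sum_\beta\ch L(\la-\beta), \]
which leaves no room for other constituents.

Cover $G/P$ by the translates of the big cell by $w\in S_{2k}$. They are affine
and stable under the Cartan subgroup, and $\mathcal M$ is equivariantly trivial
on each of them. So every term of the \v Cech complex is a sum of $\fh$-modules
$\cO(U)\otimes M^w$, where $M^w$ is the twist of $M$ by $w$.

Since $x$ is not symmetric, for each $w$ some sum $c_{w(2i-1)}+c_{w(2i)}$ is
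nonzero. By (G4), $\DS_xM^w=0$. As $\DS_x$ is a tensor functor on weight
modules, it kills every term of the \v Cech complex. This complex is bounded and
has a single cohomology group, so $\DS_xI(\la)=0$.
\end{proof}

\subsection{End of the proof}
First let $x$ be as in Lemma~\ref{generic}. It kills $V$, hence the module $R$
of Proposition~\ref{layers}. If it kills $L(\la)$, then it kills $\rad R/\soc R$
and all its summands. By Lemmas~\ref{reach} and~\ref{generic}, it kills $L(\mu)$
for all $\mu\in\cP_k$.

In general, let $x_{nil}$ have rank $r$. By (G1), the constituents of
$\DS_{x_{nil}}L(\mu)$ have highest weights in $\cP_{k-r}$. The element $x_{ss}$
is not symmetric, so it kills them by the first case. Now apply (G6). \qed

\section{Proof of Theorem~\ref{thmKW}}
\subsection{The Cartan family}\label{cH}
Let $A_n=\C[c_1^{\pm1},\dots,c_n^{\pm1}]$. For a $\fq_n$-module $M$ put
\[ \cH(M)=H\Big(M^\ft\otimes A_n,\ \sum c_iH_i\Big). \]
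This is a finitely generated $\Z/2$-graded $A_n$-module, and short exact
sequences give long exact sequences for $\cH$.

For a point $c\in(\C^\times)^n$ let $x_c=\sum c_iH_i$. Since
$[x_c,H_i]=2c_ih_i$, we have $\DS_{x_c}M=H(M^\ft,x_c)$. Specialize the variables
one at a time. The long exact sequences and Nakayama's lemma show that the
localization $\cH(M)_c$ vanishes if and only if $\DS_{x_c}M=0$.

Call $M$ \emph{pure at $c$} if $\cH(M)_c$ is nonzero and lies in one parity. Call
$M$ \emph{pure} if it is pure at some point. It suffices to prove that $L(\mu)$
is pure for every core-free integral $\mu$.

\begin{lem}\label{lift}
Let $n=r+n'$ and let $M$ be a $\fq_n$-module. Let $\ft_r$ be spanned by
$h_1,\dots,h_r$, put $d_1=\sum_{i\le r}c_iH_i$, and let
$Y=H(M^{\ft_r}\otimes A_r,d_1)$. Suppose that $Y$, as a module over $\fq_{n'}$
and $A_r$, has a finite nonempty filtration with all quotients isomorphic to
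$L'\otimes Z$. Here $L'$ is a pure $\fq_{n'}$-module and $Z\neq0$ is an even
$A_r$-module. Then $M$ is pure.
\end{lem}
\begin{proof}
Choose $f\in A_{n'}$ such that $\cH(L')[f^{-1}]$ is nonzero and, say, even. Put
$\cO=A_r\otimes A_{n'}[f^{-1}]$, $C=M^\ft\otimes\cO$ and
$d_2=\sum_{i>r}c_iH_i$. The filtration of $Y$ shows that $H(H(C,d_1),d_2)$ is
nonzero and even. By Lemma~\ref{deform}, so is $H(C((t)),d_1+td_2)$.

Map $A_n$ to $\cO((t))$ by $c_i\mapsto c_i$ for $i\le r$ and $c_i\mapsto tc_i$
for $i>r$. This map is flat, so the last group is
$\cH(M)\otimes_{A_n}\cO((t))$. Hence the support of the even part of $\cH(M)$ is
not contained in the support of the odd part. The module $M$ is pure at any
point of the difference.
\end{proof}

\subsection{Consecutive symbols $\times$}
Let $\la\in\cP_k$ have its symbols $\times$ at consecutive positions. We show by
induction on $k$ that $L=L(\la)$ is pure; the case $k=0$ is trivial. There is one
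maximal arc, and removing it gives a weight $\la'$ of the same kind.

Take $r=2$ and $u=c_2/c_1$. Then $Y=Y'\otimes\C[c_1^{\pm1}]$, where
$Y'=H(L^{\ft_2}\otimes\C[u^{\pm1}],H_1+uH_2)$. For each $u_0\neq0$ there is an
exact sequence of $\fq_{2k-2}$-modules
\[ 0\to Y'/(u-u_0)Y'\to\DS_{H_1+u_0H_2}L\to\Pi\ker(u-u_0|Y')\to0. \]
By (G4), $Y'$ is nonzero and supported at $u=-1$. For $u_0=-1$ both outer terms
are then nonzero, while the middle term has length two. So $L'=Y'/(u+1)Y'$ is
$L(\la')$ up to parity.

Each $(u+1)^jY'/(u+1)^{j+1}Y'$ is a quotient of $L'$, so it is $L'$ or zero.
Lemma~\ref{lift} applies with $Z=A_2/(c_1+c_2)$.

\subsection{All weights without zeros}
Let the module with symbols $\times$ at $2,\dots,k+1$ be pure at $c$. By
Theorem~\ref{thmzero}, $x_c$ is symmetric. By Theorem~\ref{thmint},
$\cH(L(\kappa))_c\neq0$ for all $\kappa\in\cP_k$.

Suppose that $L(\la)$ is pure at $c$ and that $\la\to\kappa$. For the module $R$
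of Proposition~\ref{layers} we have $\cH(R)=0$, so
$\cH(\rad R)\cong\Pi\cH(L(\la))$. Since $\soc R\cong L(\la)$ with the same
parity, we obtain an exact sequence
\[ \Pi\cH(L(\la))\to\cH(\rad R/\soc R)\to\Pi\cH(L(\la)). \]
So the middle term, localized at $c$, lies in one parity. The module $L(\kappa)$
is a direct summand of $\rad R/\soc R$, hence is pure at $c$. By
Lemma~\ref{reach}, all $L(\kappa)$ with $\kappa\in\cP_k$ are pure.

\subsection{Adding zeros}
Let $\zero(\mu)>0$, and let $\mu'$ be $\mu$ with one zero removed. For $M=L(\mu)$
and $r=1$, (G5) gives $Y=L(\mu')\otimes A_1$. By Lemma~\ref{lift} and induction
on $\zero(\mu)$, the module $L(\mu)$ is pure. \qed

\section{Appendix}
We record two standard facts about double complexes. For a space $Y$ graded by
$h$, write $p(Y)=\sum_j(\dim Y_j)\,t^j$.

\begin{lem}\label{poincare}
For a $\fq_{2s}$-module $M$, the difference $p(\DS^{it}M)-p(\DS_{x_0}M)$ is
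$1+t$ times a sum of powers of $t$.
\end{lem}
\begin{proof}
The operators $x_1$ and $x'=x_2+\dots+x_s$ make $M$ a double complex. Its
spectral sequence has second page $\DS_{x'}\DS_{x_1}M$ and converges to
$\DS_{x_0}M$. All differentials raise the eigenvalue of $h$ by one. Now use
induction on $s$.
\end{proof}

\begin{lem}\label{deform}
Let $d_1,d_2$ be anticommuting odd differentials on a superspace $C$, of any
dimension. If $E=H(H(C,d_1),d_2)$ is nonzero and even, then so is the cohomology
of $d=d_1+td_2$ on $C((t))$.
\end{lem}
\begin{proof}
Let $y=\sum_{p\geq m}y_pt^p$ be odd, with $dy=O(t^{m+2})$. Then $y_m$ defines a
class in $E$, which must be zero. So $y_m=d_1u+d_2v$ with $d_1v=0$, and
\[ y-d(ut^m+vt^{m-1})=O(t^{m+1}). \]
Repeating this step, we see that an odd cocycle of order $m$ is the differential
of an element of order at least $m-1$.

Let $z_0$ represent a nonzero class in $E$, and choose $z_1$ with
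$d(z_0+tz_1)=O(t^2)$. By the above, $z_0+tz_1$ can be corrected by $O(t)$ to a
cocycle $z$. Suppose that $z=dy$. The same step allows us to assume that
$y=O(t^{-1})$. Then $z_0=d_1y_0+d_2y_{-1}$ with $d_1y_{-1}=0$, a contradiction.
\end{proof}

\end{document}
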